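\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}
\newcommand{\kk}{\mathbf k}\newcommand{\bE}{\mathbf E}
\newcommand{\Mot}{\mathrm{Mot}}\newcommand{\eMot}{\mathrm{Mot}^{exp}}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\END}{\mathcal{E}nd}\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\gr}{gr}
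\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator*{\Av}{Av}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Higgs bundles and connections with arbitrary singularities]{Motivic classes of moduli of Higgs bundles and connections with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the motivic classes of the stacks of meromorphic connections and of semistable meromorphic Higgs bundles on a curve in characteristic zero, for arbitrary formal types at the poles. The types may be ramified, the eigenvalues may be repeated or resonant, and no genericity is assumed. We also extend to this setting the equality between the classes of the two stacks.

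Fedorov, Soibelman and Soibelman treated the case without poles, regular poles, and unramified poles with regular semisimple leading term. We remove these restrictions by means of a canonical modification of a bundle with a nilpotent endomorphism, which turns any condition on a jet of the endomorphism into a parabolic condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
Throughout, $\kk$ is a field of characteristic zero and $X$ is a smooth geometrically connected projective curve of genus $g$ over $\kk$ that has a divisor of degree one. Fedorov, Soibelman and Soibelman found the motivic class of the stack of semistable Higgs bundles on $X$, and proved that in degree zero it equals the class of the stack of connections \cite[Thms.~1.3.3 and 1.2.1]{FSS1}. They asked for an extension to objects with singularities. They later obtained one for regular singularities \cite{FSS2}, and for irregular singularities that are unramified and have a regular semisimple leading term \cite{FSS3}.

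In this paper we prove both theorems for all singularities. When there are no poles, our statements reduce to those of \cite{FSS1}.

\subsection{Motivic classes of stacks}
As in \cite{FSS1}, $\Mot(\kk)$ is the Grothendieck ring of Artin stacks of finite type with affine stabilizers, and $\Exp$, $\Log$ are the plethystic exponent and logarithm defined by Kapranov's zeta-function. We write
\[
q=[\A^1_\kk],\qquad R=\Z[q^{\pm1},(q^j-1)^{-1}:j>0]\subset\Mot(\kk),\qquad (q)_n=\prod_{j=1}^n(1-q^j).
\]

\subsection{Moduli stacks of Higgs bundles and connections}\label{s:stacks}
Fix a finite, possibly empty, set $D\subset X(\kk)$ and an integer $e\ge1$ such that $\kk$ contains the $e$-th roots of unity. At each $x\in D$ choose a coordinate $t$ and put $F=\kk((t))$, $O=\kk[[t]]$. Choose also a non-empty finite totally ordered set $I_x$ and \emph{arbitrary} elements
\[
a_i=p_i+c_i\in\kk[t^{-1/e}],\qquad i\in I_x,
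\]
where $c_i$ is the constant term. Repetitions are allowed. Replacing the $a_i$ by conjugates, we assume that $p_i=p_j$ whenever these are conjugate over $F$. Let $F_i=F(p_i)=\kk((t^{1/n_i}))$, with ring of integers $O_i$.

Let $\Gamma$ be the monoid of collections $\gamma=(r,(\gamma_i))$ of nonnegative integers with $\sum_{i\in I_x}n_i\gamma_i=r$ for every $x$. We write $\gamma'\le\gamma$ if $\gamma-\gamma'\in\Gamma$. The local model at $x$ is
\[
V=\bigoplus_{i\in I_x}F_i^{\gamma_i},\qquad\Lambda=\bigoplus_{i\in I_x}O_i^{\gamma_i},\qquad A=\bigoplus_{i\in I_x}a_i,\qquad\partial=t\frac d{dt}.
\]
Give a vector of valuation $s$ in $F_i^{\gamma_i}$ the weight $(s,i)$, and order the weights lexicographically. This defines a decreasing filtration of $V$ by $O$-lattices, which amounts to a flag in $\Lambda/t\Lambda$. Let $\fp\subset\fg:=\End_F(V)$ consist of the operators preserving the filtration, and let $\fn\subset\fp$ consist of those that raise it strictly.

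Let $\epsilon\in\{0,1\}$. The stack $\Conn_{\gamma,d}=\Conn_{\gamma,d}(\epsilon,a)$ classifies vector bundles $E$ of rank $r$ and degree $d$, with flags in the fibers over $D$ and an $\epsilon$-connection $\nabla$ with poles in $D$, subject to the following condition. For each $x\in D$ there is, \'etale locally on the base, a flag-preserving isomorphism of the completed stalk $\hat E_x$ with $\Lambda$ under which
\[
\nabla_{t\,d/dt}\in\epsilon\partial+A+\fn.
\]
For $\epsilon=0$ the objects are Higgs bundles. By the Hukuhara--Levelt--Turrittin theorem, or the Newton--Puiseux theorem if $\epsilon=0$, every meromorphic connection or Higgs bundle occurs in one of these stacks after a finite extension of $\kk$ and a modification at the poles. The case where all $p_i$ vanish is that of \cite{FSS2}. The formal types treated in \cite{FSS3} have $e=1$ and, at each irregular point, $\gamma_i\le1$ and pairwise distinct leading coefficients.

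Put $\zeta_i=n_ic_i+\epsilon(n_i-1)/2$. Taking the trace of $\nabla$ shows that the stack is empty unless
\begin{equation}\label{Fuchs}
\epsilon d+\zeta\cdot\gamma=0,\qquad\text{where }\zeta\cdot\gamma=\sum_x\sum_{i\in I_x}\zeta_i\gamma_i.
\end{equation}
A \emph{system of weights} is a collection of real numbers $\sigma_i$ such that $\sigma_i\le\sigma_j\le\sigma_i+1$ whenever $i<j$ in $I_x$ and $p_i=p_j$. The \emph{$\sigma$-slope} of $(\gamma,d)$ is $(d+\sigma\cdot\gamma)/r$. A $\nabla$-invariant subbundle has a class $(\gamma',d')$ of its own (Lemma~\ref{l:sub}). So we have the usual notion of $\sigma$-semistability, and we denote the semistable locus by $\Conn^\sigma_{\gamma,d}$.

\begin{theorem}\label{t:eq}
Let $\epsilon=1$ and let $(\gamma,d)$ satisfy \eqref{Fuchs}. Let $\sigma$ be a system of weights such that, for all $\gamma'\le\gamma$ and $d'\in\Z$, the equations $d'+\zeta\cdot\gamma'=0$ and $d'+\sigma\cdot\gamma'=0$ are equivalent. Then in $\Mot(\kk)$
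\[
[\Conn_{\gamma,d}(1,a)]=[\Conn^\sigma_{\gamma,d}(0,p)].
\]
\end{theorem}

\begin{remark}
Every formal connection can be presented so that such a $\sigma$ exists. Embed the $\Q$-span of $1$ and the $\zeta_i$ linearly in $\mathbb R$, fixing $1$, and let $\sigma_i$ be the image of $\zeta_i$. By changing the lattice and ordering the summands, one makes the $\sigma_i$ nondecreasing and contained in $[0,1)$.
\end{remark}

\subsection{Explicit formulas for motivic classes}\label{s:formulas}
\subsubsection*{Global factors}
Call a bundle \emph{nonpositive} if it has no subsheaf of positive degree. For a partition $\lambda$, let $\Omega_\lambda(z)\in\Mot(\kk)[[z]]$ be the generating series, with weight $z^{-\deg E}$, of nonpositive bundles $E$ with a nilpotent endomorphism whose generic Jordan blocks have sizes $\lambda_j$. It does not involve $D$, and it is known. By the proof of \cite[Thm.~1.4.1]{FSS1} (see also \cite[Sect.~4]{FSS2}), its image in the dimensional completion is
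\[
q^{(g-1)\langle\lambda,\lambda\rangle}J^{mot}_\lambda(z)H^{mot}_\lambda(z),
\]
where $J^{mot}_\lambda$ and $H^{mot}_\lambda$ are the explicit expressions in the zeta-function of $X$ given in \cite[Sect.~1.3.2]{FSS1}. For $X=\mathbb P^1$ one has, already in $\Mot(\kk)[[z]]$,
\begin{equation}\label{P1}
\Omega_\lambda=\prod_{\Box\in\lambda}(q^{l(\Box)}-z^{a(\Box)+1})^{-1}(q^{l(\Box)+1}-z^{a(\Box)})^{-1},
\end{equation}
where $a(\Box)$ and $l(\Box)$ are the arm and the leg \cite{FSS2}.

\subsubsection*{Local factors}
We use symmetric functions in $Y=y_1+y_2+\cdots$, with plethystic notation and the Hall product $\langle\,,\rangle$. Let $\tilde H_\lambda$ be the modified Macdonald polynomials, with parameters ordered so that $\tilde H_{(2)}=s_2+zs_{11}$ and $\tilde H_{(1,1)}=s_2+qs_{11}$. They are orthogonal for
\[
\langle f,f'\rangle_*=\langle f,(\omega f')[(1-q)(1-z)Y]\rangle.
\]
Let $\mathsf N$ be the nabla operator \cite{BGHT}: $\mathsf N\tilde H_\lambda=z^{n(\lambda')}q^{n(\lambda)}\tilde H_\lambda$, where $n(\lambda)=\sum_j(j-1)\lambda_j$.

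Fix $x$ and $\gamma$. Let $a_\alpha$ be the $r$ eigenvalues of $A$, and let $\delta_{\alpha\beta}\in\Q_{\ge0}$ be the order of the pole of $a_\alpha-a_\beta$. Set
\[
\kappa_x(\gamma)=\frac12\Bigl(r^2-\sum_{i\in I_x}\gamma_i^2+\sum_{\alpha,\beta}\delta_{\alpha\beta}\Bigr),\qquad\kappa(\gamma)=(g-1)r^2+\sum_{x\in D}\kappa_x(\gamma).
\]
Let $\fz=\prod_p\End_{F(p)}\bigl(\bigoplus_{p_i=p}F_i^{\gamma_i}\bigr)\subset\fg$ and $\fz_+=\fz\cap\fn$. Choose an integer $\delta\ge0$ bounding the orders of the poles of the $a_i$. For $\phi\in A+\fz_+$, let $\mathrm{Quot}^j_\nu(\phi)$ be the projective variety of $t^\delta\phi$-stable lattices $\Lambda'\subset\Lambda$ of colength $j$, together with a $t^\delta\phi$-stable flag in $\Lambda'/t\Lambda'$ with steps of dimensions $\nu_1,\nu_2,\dots$. With $\Av$ denoting the motivic average (Section~\ref{s:fun}), put
\begin{align}
Q_{x,\gamma}&=\Av_{\phi\in A+\fz_+}\sum_{j,\nu}[\mathrm{Quot}^j_\nu(\phi)]\,u^jy^\nu,\notag\\
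f_{x,\gamma}&=\frac{z^{-r}q^{\kappa_x(\gamma)-r(r+1)/2}}{\prod_{i\in I_x}(q^{-1})_{\gamma_i}}\;\bigl(q^{-\binom r2}\mathsf N\bigr)^\delta\,Q_{x,\gamma}\big|_{u=1/z}.\label{f}
\end{align}
The following theorem shows that \eqref{f} makes sense and evaluates it.

\begin{theorem}\label{t:loc}
(i) The series $Q_{x,\gamma}$ is symmetric, and $Q_{x,\gamma}[(1-q)(1-u)Y]$ has coefficients in $R[u]$. It is computed from $\gamma$ and the $a_i$ by the finite recursion of Proposition~\ref{p:rec}.

(ii) The function $f_{x,\gamma}$ does not depend on $\delta$, and $\langle\tilde H_\lambda,f_{x,\gamma}\rangle_*\in R[z^{\pm1}]$.

(iii) Let $e=1$. If the $a_i$ are constant, then $f_{x,\gamma}=\prod_ie_{\gamma_i}[Y/((1-q)(1-z))]$, a product of elementary symmetric functions. If their poles have order at most $s$, where $s\ge1$, then
\[
f_{x,\gamma}=\mathsf N^s\prod_{b\in\kk}\mathsf N^{-s}f_b.
\]
Here $f_b$ is the local factor of the family $(a_i-bt^{-s})$, where $i$ runs over the indices for which the coefficient of $t^{-s}$ in $a_i$ is $b$.
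\end{theorem}

\subsubsection*{The answer}
Define $B_{\gamma,d}\in\Mot(\kk)$ by
\begin{equation}\label{B}
\sum_{\gamma\ne0,\;d\ge0}B_{\gamma,d}w^\gamma z^d=q\Log\Bigl(\sum_{\gamma\in\Gamma}w^\gamma\sum_{|\lambda|=r}\Omega_\lambda(z)\prod_{x\in D}\langle\tilde H_\lambda,f_{x,\gamma}\rangle_*\Bigr).
\end{equation}
Our main result is the following.

\begin{theorem}\label{t:main}
Let $(\gamma,d)$ satisfy \eqref{Fuchs}, with $r>0$, and let $\sigma$ be any system of weights.

(i) The stack $\Conn^\sigma_{\gamma,d}$ is of finite type. For all large $N$, its class in $\Mot(\kk)$ is the coefficient of $w^\gamma$ in
\[
q^{\kappa(\gamma)}\Exp\Bigl(\sum_{(\gamma',d')}B_{\gamma',Nr'-d'}\,w^{\gamma'}\Bigr).
\]
The sum is over the classes $(\gamma',d')$ of rank $r'>0$ that satisfy \eqref{Fuchs} and have the same $\sigma$-slope as $(\gamma,d)$.

(ii) If $\epsilon=1$, the same holds for $\Conn_{\gamma,d}$, with the condition on the $\sigma$-slope omitted.
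\end{theorem}

For $D=\emptyset$, dualizing the bundles turns part (i) into \cite[Thm.~1.3.3]{FSS1}.

\begin{example}
Take $r=2$ and a single element $a=t^{1/2-s}$, with $s\ge1$ and $\delta=s$. The stable lattices are the $t^{j/2}\Lambda$, so $Q_{x,\gamma}=h_2/(1-u)$. The pairings of $f_{x,\gamma}$ with $\tilde H_{(1,1)}$ and $\tilde H_{(2)}$ are $q^{s-1}(q^2-1)$ and $z^{s-1}(z^2-1)$. On $\mathbb P^1$ with this one pole, the stack of Higgs bundles has class $q^{s-2}(q^{s-1}-1)/(q-1)^2$. After multiplication by $q-1$ to remove the scalars, this is $1$ for $s=2$ (the Airy case) and $q^2+q$ for $s=3$ (the Painlev\'e~I surface).
\end{example}

\subsection{Vector bundles with nilpotent endomorphisms}
In Section~\ref{s:conn} we attach to the formal types an additive category of \emph{framed bundles}, with a trace $\ell$ on each endomorphism algebra. Let $\cE^{nilp}_{\gamma,d}$ classify the pairs consisting of a nonpositive framed bundle of class $(\gamma,d)$ and a nilpotent endomorphism, where the bundle is such that $\ell$ kills all of its nilpotent endomorphisms. Theorem~\ref{t:main} is derived from the next statement.

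\begin{theorem}\label{t:nil}
In $\Mot(\kk)[[z]]$ we have
\[
\sum_{d\ge0}[\cE^{nilp}_{\gamma,-d}]z^d=\sum_{|\lambda|=r}\Omega_\lambda(z)\prod_{x\in D}\langle\tilde H_\lambda,f_{x,\gamma}\rangle_*.
\]
\end{theorem}

The left side is a sum over pairs $(E,\theta)$, with a weight that depends on high jets of $\theta$ at $D$. We replace $E$ by its largest subsheaf $E'$ with $\theta E'\subset E'(-\delta D)$. This does not change $\Ker\theta$, so it does not affect nonpositivity. The key point, Proposition~\ref{p:core}, is that the total weight of all $E$ over a given $E'$ depends only on the Jordan types of $t^{-\delta}\theta$ on the fibers of $E'$ over $D$.

\subsection{Relation with earlier results}
The passage through nilpotent endomorphisms is due to Schiffmann \cite{Sch} and Mozgovoy--Schiffmann \cite{MS}. Sections~\ref{s:end} and~\ref{s:HN} follow its motivic form in \cite{FSS1,FSS2,FSS3}. We use as an input Mellit's factorization theorem \cite{Mel}, in the motivic version of \cite{FSS2}. The role of $\Ker\theta$ in nonpositivity is also taken from \cite{Mel}. Motivic exponential sums were applied to irregular connections on the trivial bundle in \cite{HWW}. Related cohomological formulas were conjectured in \cite{HMW} for regular semisimple leading terms, in \cite{DDP} for repeated eigenvalues, and in \cite{CDDNP} for some ramified types.

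The order $\fb$ below is modeled on those of Bushnell and Kutzko \cite{BK}. Proposition~\ref{p:core} is analogous to the homogeneity theorems of Waldspurger and DeBacker \cite{Wal,DeB}, and its proof uses a transversality argument of the kind found in \cite{GKM}. Parabolic Quot series of plane curve germs appear in \cite{KTr}. For the relation of such lattice counts to $\mathsf N$, to Puiseux data and to the elliptic Hall algebra, see \cite{CM,KTs,KO,Obl,PB}. Theorem~\ref{t:loc} overlaps with that literature, in particular with \cite{PB} for a single branch. We prove it in the form we need, and our main concern is the global statements.

\subsection{Further directions of work}
We treat only $\GL_r$. In the ramified case the local factors are given by a recursion, whose operators we do not identify with elliptic Hall operators. We make no claim about mixed Hodge polynomials of wild character varieties.

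\subsection{Plan of the paper}
Section~\ref{s:fun} fixes conventions. Section~\ref{s:conn} proves Theorem~\ref{t:eq} and reduces Theorem~\ref{t:main} to Theorem~\ref{t:nil}. Sections~\ref{s:lat} and~\ref{s:rec} are local. The proofs are completed in Section~\ref{s:proofs}.

\section{Motivic functions with exponentials}\label{s:fun}
We use the groups $\Mot(S)$ of motivic functions on a stack $S$ from \cite[Sect.~2]{FSS1}. Two such functions are equal if they agree at every $K$-point, for every field $K\supset\kk$. In particular, a morphism of finite type that is an equivalence on all $K$-points preserves classes \cite[Prop.~2.6.1, Cor.~2.6.2]{FSS1}.

Let $\eMot(S)$ be the quotient of $\Mot(S\times\A^1)$ by the functions pulled back from $S$. It is a ring under convolution along $\A^1$, with pullbacks and pushforwards. We write pushforwards as sums. For a regular function $f$ on $S$, let $\psi(f)$ be the class of its graph. We need three facts.
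\begin{itemize}
\item $\Mot(S)$ embeds in $\eMot(S)$. A left inverse is $H\mapsto H|_{S\times0}-H|_{S\times1}$.
\item Equalities in $\eMot(S)$ can be checked on $K$-points. Indeed, $H$ represents zero exactly when it is the pullback of $H|_{S\times0}$.
\item For a nonzero linear form $l$ on a vector space, $\sum_v\psi(l(v))=0$.
\end{itemize}
All pointwise arguments below are valid over any $K$, which we omit from the notation.

Suppose a function on a pro-finite-dimensional affine space factors through a quotient of dimension $n$. Its \emph{average} $\Av$ is $q^{-n}$ times its sum over that quotient. Averages over $\GL_r(O)$ and over pro-unipotent groups are defined in the same way, dividing by the class of a finite-dimensional quotient group.

\section{Moduli stacks of connections, Higgs bundles, and framed bundles with endomorphisms}\label{s:conn}

\subsection{An order attached to a formal type}
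Fix $x$ and $\gamma$, and put $\cD=\epsilon\partial+A$. Let $\tilde F=\kk((t^{1/e}))$, with Galois group $G$ over $F$. The idempotents of the algebras $F_i\otimes_F\tilde F$ give a basis $v_\alpha$ of $V\otimes_F\tilde F$. It is permuted by $G$ and satisfies $\partial v_\alpha=0$, $Av_\alpha=a_\alpha v_\alpha$. Let $i(\alpha)\in I_x$ be the index of $v_\alpha$, and let $p_\alpha$ be the polar part of $a_\alpha$.

Thus $\fg$ is the algebra of $G$-invariant matrices $(h_{\alpha\beta})$ over $\tilde F$. A matrix lies in $\fp$ (resp.\ $\fn$) if $\val h_{\alpha\beta}\ge0$ for all $\alpha,\beta$, strictly when $i(\alpha)<i(\beta)$ (resp.\ $i(\alpha)\le i(\beta)$). We have $\fg=\fz\oplus\fm$, where $\fz$ uses the entries with $\delta_{\alpha\beta}=0$ and $\fm$ uses the others. Let $(h,h')$ be the constant term of $\tr(hh')$. For this pairing $\fp^\perp=\fn$.

Consider unordered pairs of distinct conjugates of the $p_i$. Orient, $G$-invariantly, every pair that is not swapped by an element of $G$. This choice is independent of $\gamma$. Write $\alpha\to\beta$ if $(p_\alpha,p_\beta)$ is positively oriented, or if $p_\alpha=p_\beta$ and $i(\alpha)\ge i(\beta)$. Define
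\[
\fb=\{h\in\fg:\ \val h_{\alpha\beta}\ge\delta_{\alpha\beta}/2,\text{ strictly unless }\alpha\to\beta\},\qquad\fw=\fb\cap\fm.
\]

\begin{lemma}\label{l:b}
(i) $\fb$ is a subalgebra of $\fp$, and $\fb/(\fb\cap\fn)=\prod_i\mathrm{Mat}_{\gamma_i}(\kk)$.

(ii) $\fb^\perp=[\fw,A]\oplus\fz_+$. Both $[A,\fb]$ and $[\partial,\fb]$ lie in $\fb^\perp$, so $\fb^\times$ preserves $\cD+\fb^\perp$.

(iii) $\dim\End(\Lambda)/\fb=\kappa_x(\gamma)$.

(iv) The map $\fw\times\fz_+\to\cD+\fb^\perp$ sending $(\xi,\eta)$ to $(1+\xi)(\cD+\eta)(1+\xi)^{-1}$ is bijective and preserves averages.

(v) If $h\in\fp^\times$ conjugates some element of $\cD+\fn$ into $\cD+\fn$, then $h\in\fb^\times$.
\end{lemma}
\begin{proof}
(i) We have $\delta_{\alpha\beta'}\le\max(\delta_{\alpha\beta},\delta_{\beta\beta'})$. If both numbers on the right are positive, a product of entries in positions $\alpha\beta$ and $\beta\beta'$ has valuation greater than $\delta_{\alpha\beta'}/2$. Otherwise $\delta_{\alpha\beta'}=\delta_{\alpha\beta}+\delta_{\beta\beta'}$, and $\alpha\to\beta\to\beta'$ implies $\alpha\to\beta'$. So $\fb$ is an algebra. The rest follows from $\fb\cap\fz=\fp\cap\fz$ and $\fw\subset\fn$.

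(ii) The space $\fb^\perp$ is given by $\val h_{\alpha\beta}\ge-\delta_{\alpha\beta}/2$, strictly if $\beta\to\alpha$. This yields the stated description, except possibly for entries where some $\tau\in G$ swaps $p_\alpha\ne p_\beta$. In that case $\tau$ changes the sign of $t^{-\delta_{\alpha\beta}}$, and $\tau^2$ fixes $\alpha$ and $\beta$. Hence $h_{\alpha\beta}$ is $\tau^2$-invariant and has no term $t^{\pm\delta_{\alpha\beta}/2}$, so strictness is immaterial. The two inclusions are checked entry by entry.

(iii) Since $\End(\Lambda)^\perp=t\End(\Lambda)$, the relative index $[\fb^\perp:\fb]$ equals $2\dim\End(\Lambda)/\fb-r^2$. By (ii), $\fm$ contributes $\sum\delta_{\alpha\beta}$ to this index and $\fz$ contributes $-\sum\gamma_i^2$.

(iv) Identify $(\xi,\eta)$ with $h=[\xi,A]+\eta\in\fb^\perp$. After subtracting $\cD$, the map is
\[
h\mapsto(h+\xi\eta-\epsilon[\partial,\xi])(1+\xi)^{-1}.
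\]
Put $\delta'_{\alpha\beta}=\max(\delta_{\alpha\beta}/2,\frac1{4e})$ and $\mathrm w(h)=\min(\val h_{\alpha\beta}+\delta'_{\alpha\beta})$, so that $\mathrm w\ge0$ on $\fb^\perp$. If $\delta_{\beta\beta'}>0$, the ultrametric inequality gives $\delta'_{\alpha\beta'}-\delta'_{\alpha\beta}+\delta_{\beta\beta'}/2\ge\frac1{4e}$. So for $h'\in\fb^\perp$ and $\xi\in\fw$,
\[
\mathrm w(h'\xi),\ \mathrm w(\xi h')\ge\mathrm w(h')+\mathrm w([\xi,A])+\tfrac1{4e},\qquad\mathrm w([\partial,\xi])\ge\mathrm w([\xi,A])+\tfrac1{4e}.
\]
The map is therefore the identity plus a contraction. On each finite-dimensional quotient of the $\mathrm w$-filtration it induces a unitriangular polynomial automorphism.

(v) Since $[\partial,\fp]\subset\fn$, the hypothesis gives $[h,A]\in\fn$. Hence $\val h_{\alpha\beta}\ge\delta_{\alpha\beta}$, and $h\in\fb$. The same applies to $h^{-1}$.
\end{proof}

\subsection{Framed bundles}
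A \emph{framed bundle} $\bE$ of class $(\gamma,d)$ is a bundle $E$ of rank $r$ and degree $d$, together with a $\fb^\times$-orbit of isomorphisms $\hat E_x\simeq\Lambda$ for each $x\in D$. Morphisms from type $\gamma'$ to type $\gamma''$ are required to lie in the corresponding block of the algebra $\fb$ of $\gamma'+\gamma''$. By Lemma~\ref{l:b}(i), every idempotent of $\fb$ is conjugate to the projector onto a standard summand. So framed bundles form an additive category in which idempotents split.

An $\epsilon$-connection on $\bE$ is an $\epsilon$-connection on $E$, with poles in $D$, that lies in $\cD+\fb^\perp$ at each $x$. By Lemma~\ref{l:b}(v), a point of $\Conn_{\gamma,d}$ has a canonical framing. By Lemma~\ref{l:b}(iv), this gives an equivalence on $K$-points between $\Conn_{\gamma,d}$ and the stack of pairs $(\bE,\nabla)$. We identify the two.

\begin{lemma}\label{l:sub}
A $\nabla$-invariant subbundle of $\bE$ is a direct summand of the framed bundle on the formal disc at each $x$. In particular, it and its quotient are points of the stacks $\Conn$, with classes adding up to $(\gamma,d)$. A morphism of pairs $(\bE,\nabla)$ that is generically an isomorphism does not decrease $d+\sigma\cdot\gamma$.
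\end{lemma}
\begin{proof}
Bring $\nabla$ to the form $\cD+\eta$ with $\eta\in\fz_+$. Then $V\otimes\tilde F$ is a direct sum of invariant pieces indexed by the polar parts $p$, and the piece of $p$ has a lattice stable under $\cD+\eta-p$. Since $p-p'$ has a pole, different pieces have no common nonzero subquotient. So invariant subspaces are modules over $\prod_pF(p)$, and morphisms are linear over this algebra.

An $F(p)$-subspace of a space with a periodic lattice filtration has a filtered complement. Hence an element of $(\fp\cap\fz)^\times\subset\fb^\times$ moves the given subspace to a standard summand.

For the last assertion, let $1,\dots,k$ be the indices with a given polar part. Let $l_i\ge0$ be the colength of the morphism on the lattices of weight $\ge(0,i)$ in this factor. The factor changes $d+\sigma\cdot\gamma$ by $(1+\sigma_1-\sigma_k)l_1+\sum_{i>1}(\sigma_i-\sigma_{i-1})l_i\ge0$.
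\end{proof}

\subsection{Comparing connections and endomorphisms}\label{s:end}
For $\theta\in\End(\bE)$ put $\ell(\theta)=\sum_{x\in D}(A_x,\theta_x)$. By Lemma~\ref{l:b}(ii), this is well defined and kills commutators. Call $\bE$ \emph{good} if $\ell$ kills the radical of $\End(\bE)$. Since $\ell$ is a trace, this means that $\ell$ kills all nilpotent elements over the algebraic closure. For the same reason, a direct sum is good if and only if its summands are. Goodness is a constructible condition, and it is the one imposed in the definition of $\cE^{nilp}_{\gamma,d}$.

In this section we define $B_{\gamma,d}$ by
\[
\sum B_{\gamma,d}w^\gamma z^d=q\Log\Bigl(\sum[\cE^{nilp}_{\gamma,-d}]w^\gamma z^d\Bigr).
\]
Theorem~\ref{t:nil} says that this agrees with \eqref{B}. The constants $c_i$ contribute $\sum n_ic_i\tr\bar\theta_i$ to $\ell(\theta)$, where $\bar\theta_i$ is the image of $\theta$ in $\mathrm{Mat}_{\gamma_i}$. This vanishes for nilpotent $\theta$. Hence \emph{the $B_{\gamma,d}$ depend neither on $\epsilon$ nor on the $c_i$}.

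Let $\mu_{max}(E)$ be the largest slope of a subbundle of $E$. Let $\Conn^{\le N}_{\gamma,d}$ be the substack where $\mu_{max}(E)\le N$; it is of finite type. Put
\[
Z^N=\sum_{\gamma,d}q^{-\kappa(\gamma)}[\Conn^{\le N}_{\gamma,d}]\,w^\gamma z^{Nr-d}.
\]

\begin{proposition}\label{p:ZN}
For every $N\in\Z$,
\[
Z^N=\Exp\Bigl(\sum_{\epsilon d+\zeta\cdot\gamma=0}B_{\gamma,Nr-d}\,w^\gamma z^{Nr-d}\Bigr).
\]
\end{proposition}
\begin{proof}
Local $\epsilon$-connections on $\bE$ form a torsor under $\END(\bE)^\vee\otimes\Omega_X$, whose completed stalk at $x$ is $\fb^\perp dt/t$. By Serre duality, the class of this torsor is a linear form on $\End(\bE)$. Up to sign it is
\[
\theta\mapsto\epsilon\langle\mathrm{at}(E),\theta\rangle+\ell(\theta)+\epsilon\sum_i\frac{n_i-1}2\tr\bar\theta_i.
\]
Here $\mathrm{at}(E)$ is the Atiyah class, and the last term comes from the residue of $\partial$ on $\Lambda$. The Atiyah class kills nilpotent endomorphisms, and its value on a projector is the degree of the image \cite{Ati}. So $\bE$ admits an $\epsilon$-connection if and only if it is good and each of its geometric indecomposable summands satisfies \eqref{Fuchs}. In that case the $\epsilon$-connections form an affine space of dimension
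\[
h^1(\END(\bE))=\dim\End(\bE)+\kappa(\gamma),
\]
by Lemma~\ref{l:b}(iii).

Let $W$ be the generating series, with weight $w^\gamma z^{Nr-d}$, of good framed bundles with $\mu_{max}\le N$ and with an arbitrary endomorphism. For $c\in\kk$, let $W_c$ be the part of $W$ in which every geometric indecomposable summand has $(\epsilon d+\zeta\cdot\gamma)/r=c$. We have shown that $Z^N=W_0$.

Every $\bE$ decomposes as $\bigoplus_c\bE_c$, uniquely up to isomorphism. This holds over any field, because the geometric summands of an indecomposable object are conjugate. For $c\ne c'$ the spaces $\Hom(\bE_c,\bE_{c'})$ lie in the radical of $\End(\bE)$. So the variety $\Aut(\bE)/\prod_c\Aut(\bE_c)$ of such decompositions is isomorphic to the direct sum of these spaces. Thus $[\End(\bE)]$ is the class of the variety of decompositions with an endomorphism of each summand. It follows that $W=\prod_cW_c$ (cf.\ \cite[Prop.~3.5.1]{FSS1}).

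On the other hand, by Jordan decomposition, an object with an endomorphism is the same as a finite set of closed points of $\A^1$, each carrying a nonzero object with a nilpotent endomorphism over its residue field. The series of such configurations is a plethystic power with exponent $q$ (\cite[Sect.~2]{BM}, \cite[Lemma~3.8.2]{FSS1}). Tensoring by a line bundle of degree $-N$, we obtain
\[
W=\Exp\Bigl(\sum B_{\gamma,Nr-d}\,w^\gamma z^{Nr-d}\Bigr).
\]
Grouping the terms by the value of $c$ gives a second factorization of $W$. By induction on the rank, a factorization with these supports is unique. Compare the factors with $c=0$.
\end{proof}

\subsection{Harder--Narasimhan factorization}\label{s:HN}
\begin{proposition}\label{p:HN}
Theorem~\ref{t:main} holds with the $B_{\gamma,d}$ of Section~\ref{s:end}.
\end{proposition}
\begin{proof}
Let $\delta$ bound the poles of all the $a_i$. If two consecutive Harder--Narasimhan slopes of $E$ differ by more than $2g-2+(\delta+1)|D|$, the corresponding subbundle is $\nabla$-invariant. Let $E'$ be the first such subbundle, or $E$ itself if there is none. Then $\mu_{max}(E)$ exceeds the slope of $E'$ by a bounded amount. If $\epsilon=1$, equation \eqref{Fuchs} for $E'$ leaves finitely many values of $\deg E'$. So $\Conn_{\gamma,d}=\Conn^{\le N}_{\gamma,d}$ for large $N$, and (ii) follows from Proposition~\ref{p:ZN}.

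The same argument gives a constant $C$ such that $\mu_{max}(E)\le\tau'+C$ for every $\sigma$-semistable object of type $\le\gamma$ and $\sigma$-slope $\tau'$. This gives finiteness in (i). Let $\tau$ be the $\sigma$-slope of $(\gamma,d)$, take $N\ge\tau+C$, and discard all monomials $w^{\gamma'}$ with $\gamma'\not\le\gamma$.

By Lemma~\ref{l:sub}, the usual Harder--Narasimhan theory applies to the $\sigma$-slope. Every object has a unique filtration with three pieces, whose Harder--Narasimhan slopes are respectively $>\tau$, $=\tau$ and $<\tau$. The last two pieces have $\mu_{max}\le N$. So the object has $\mu_{max}\le N$ if and only if its first piece does.

The stack of extensions of $(\bE'',\nabla'')$ by $(\bE',\nabla')$ is $\mathbb H^1/\mathbb H^0$ for the complex
\[
\HOM(\bE'',\bE')\to\HOM(\bE',\bE'')^\vee\otimes\Omega_X.
\]
The space $\mathbb H^2$ is dual to the space of morphisms $(\bE',\nabla')\to(\bE'',\nabla'')$. It vanishes if all slopes of the subobject exceed those of the quotient. By Riemann--Roch, the stack of extensions then has class $q^{\kappa(\gamma'+\gamma'')-\kappa(\gamma')-\kappa(\gamma'')}$.

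Hence $Z^N=Z_>Z_=Z_<$, where the factors are supported on classes of $\sigma$-slope $>\tau$, $=\tau$ and $<\tau$, and $Z_=$ is the series of all semistable objects of slope $\tau$. Such a factorization is unique, so (i) follows from Proposition~\ref{p:ZN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eq}]
The data $(1,a)$ and $(0,p)$ have the same $B_{\gamma,d}$. For $(0,p)$, equation \eqref{Fuchs} holds trivially. By the hypothesis on $\sigma$, the sums in parts (ii) and (i) of Theorem~\ref{t:main} involve the same classes with $\gamma'\le\gamma$. Apply Proposition~\ref{p:HN}.
\end{proof}

\section{Motivic classes of sublattices}\label{s:lat}

\subsection{Chains}
In this section $V$ is any $r$-dimensional $F$-space with a lattice $\Lambda$, and $e$ is any positive integer. A \emph{chain} of period $e$ is a decreasing sequence of lattices $M=(M_j)_{j\in\Z}$ with $M_{j+e}=tM_j$. For $e=1$ it is just a lattice. Put
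\[
\fg_m(M)=\{h\in\fg:hM_j\subset M_{j+m}\text{ for all }j\},\qquad\gr M=\bigoplus_{j\in\Z/e}M_j/M_{j+1}.
\]
An element $h\in\fg_m(M)$ has a \emph{symbol} $\bar h$, an operator of degree $m$ on $\gr M$.

A \emph{flagged chain} $\tilde M$ is a chain with a graded flag in $\gr M$. Its type is $\nu=(\nu_{k,j})$, where $\nu_{k,j}$ is the dimension of the $k$-th step in degree $j$. We write $y^\nu=\prod y_{k,j}^{\nu_{k,j}}$. Let $\fp_m(\tilde M)\subset\fg_m(M)$ consist of the elements whose symbol preserves the flag. Let $\fn_m(\tilde M)\subset\fp_m(\tilde M)$ consist of those whose symbol is zero on its steps. Then
\[
\fg_m(M)^\perp=\fg_{1-m}(M),\qquad\fn_m(\tilde M)^\perp=\fp_{-m}(\tilde M).
\]
For an affine subspace $\cA\subset\fg_{-m}(M)$ put
\[
Q_m(M,\cA)=\Av_{\phi\in\cA}\ \sum_{M'\subset M,\ \phi\in\fp_{-m}(\tilde M')}u^{[M_0:M'_0]}y^{\nu(\tilde M')},
\]
where the sum is over flagged chains and $[\,:\,]$ is the colength.

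The basic examples are the following. For a flagged chain $\tilde M$ of type $\nu$ and for $m'\ge m$, set $G^m_{m',\nu}=Q_{m'}(M,\fn_{-m}(\tilde M))$. Fix a basis splitting $\tilde M$. By the Bruhat decomposition, each orbit of $\Aut(\tilde M)$ on flagged chains contains some $\tilde M'$ that is split by this basis. Let $b(m,m')$ be the number of matrices $t^nE_{kl}$ that lie in $\fn_{-m}(\tilde M)$ but not in $\fp_{-m'}(\tilde M')$. The orbit has class $q^{b(0,0)}\mathrm{mult}(\tilde M')$. Here $\mathrm{mult}(\tilde M')$ is the product of the $q$-multinomial coefficients counting the flags that $\tilde M'$ induces on the steps of $\tilde M$. So we have the combinatorial formula
\begin{equation}\label{G}
G^m_{m',\nu}=\sum_{\text{orbits with }M'\subset M}q^{b(0,0)-b(m,m')}\,\mathrm{mult}(\tilde M')\,u^{[M_0:M'_0]}y^{\nu(\tilde M')}.
\end{equation}
For $m=m'=0$ the power of $q$ disappears. The generating function of the $q$-multinomial coefficients is $(q)_nh_n[Y/(1-q)]$. So if $\nu$ is concentrated in degree $0$,
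\begin{equation}\label{G0}
G^0_{0,\nu}=\prod_k(q)_{\nu_{k,0}}\,h_{\nu_{k,0}}\Bigl[\frac Y{(1-q)(1-u)}\Bigr],\qquad Y=\sum_ky_{k,0}+u\sum_{k,\;j\ne0}y_{k,j}.
\end{equation}
For $e=1$, multiplication by $t^m$ shows that $G^m_{m,\nu}=G^0_{0,\nu}$.

\subsection{Nilpotent symbols}
Consider $\Z/e$-graded spaces of dimension $r$ with a nilpotent operator of degree $m$. By the graded Jordan form there are finitely many isomorphism classes $\tau$, the same over every field. Let $\Phi_\nu(\tau)$ be the class of the variety of invariant graded flags of type $\nu$. Let $\Phi^\circ_\nu(\tau)$ be the class of those flags on whose steps the operator vanishes. Let $\nu(\tau)$ be the type of the flag of kernels of the powers of $\tau$.

\begin{lemma}\label{l:span}
The matrix $\Phi^\circ_{\nu(\tau)}(\tau')$ is unitriangular. The functions $\Phi_\nu$ and $\Phi^\circ_\nu$ take values in $\Z[q]$, and the $\Phi_\nu$ span all functions of $\tau$.
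\end{lemma}
\begin{proof}
The type $\nu(\tau)$ determines $\tau$. If $\Phi^\circ_{\nu(\tau)}(\tau')\ne0$, the kernels of the powers of $\tau'$ are at least as large as those of $\tau$ in each degree. For $\tau'=\tau$ the flag is unique. This proves triangularity.

The first member of a flag counted by $\Phi^\circ_\nu$ is a subspace of the kernel. The type of the quotient depends only on its Schubert position relative to the images of the powers. By induction, $\Phi^\circ_\nu$ takes values in $\Z[q]$.

Finally, $\Phi_\nu$ and $\Phi^\circ_\nu$ are Hall products of the one-step functions $\Phi_{\mathbf d}$ and $\Phi^\circ_{\mathbf d}$, where $\mathbf d$ is a graded dimension. The $q$-binomial theorem, applied to the kernel, shows that
\[
\sum_{\mathbf d}\Phi_{\mathbf d}\qquad\text{and}\qquad\sum_{\mathbf d}(-1)^{|\mathbf d|}q^{\sum_j\binom{d_j}2}\Phi^\circ_{\mathbf d}
\]
are inverse for the Hall product. So the two families have the same span.
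\end{proof}

\subsection{Passing to the core}
A \emph{function of level $m$} is a $\GL(V)$-invariant motivic function $H(L,\theta)$, with exponentials, of a chain $L$ and of $\theta\in\fg$. It is required to be supported on $\theta\in\fg_{-n}(L)$ for some $n$, and to depend only on $\theta$ modulo $\fg_{m+1}(L)$. We allow polynomial coefficients in $u$. For $m'\ge m$ put
\[
\Pi_{m'}H=\sum_{L_0=\Lambda}\ \sum_{M'\subset L}u^{[L_0:M'_0]}y^{\nu(\tilde M')}\Av_{\theta\in\fn_{m'}(\tilde M')}H(L,\theta),
\]
where the sums are over chains $L$ and flagged chains $\tilde M'$.

Let $M$ be a chain with $M_0=\Lambda$, and let $\cA\subset\fg_{-m}(M)$ be a coset of a lattice in $\fg$. Define a function of level $m$ by setting, for $L_0=\Lambda$,
\[
H_\cA(L,\theta)=\Av_{h\in\GL(\Lambda)}\ \Av_{\phi\in\cA}\ \mathbf1_{hM=L}\,\psi\bigl((h\phi h^{-1},\theta)\bigr).
\]
Since $\fn_{m'}^\perp=\fp_{-m'}$, averaging over $\theta$ first gives
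\begin{equation}\label{Fourier}
\Pi_{m'}H_\cA=Q_{m'}(M,\cA).
\end{equation}
If $\cA=\fn_{-m}(\tilde M)$ with $\tilde M$ of type $\nu$, then $H_\cA$ is supported on $\theta\in\fg_m(L)$ and equals $\Phi_\nu(\bar\theta)/[\mathrm{Fl}_\nu]$ there. Here $\mathrm{Fl}_\nu=\GL(\Lambda)/\Aut(\tilde M)$ is a partial flag variety, so its class is a unit of $R$. Thus
\begin{equation}\label{PiPhi}
\Pi_{m'}\Phi_\nu=[\mathrm{Fl}_\nu]\,G^m_{m',\nu}.
\end{equation}

The \emph{core} of $(L,\theta)$ is the largest subchain $M\subset L$ with $\theta\in\fg_m(M)$, if there is such a subchain. Explicitly, $M_j=\bigcap_{k\ge0}\theta^{-k}(L_{j+km})$. For $H$ of level $m$ put
\[
SH(M,\theta)=\sum_{L\text{ with core }M}u^{[L_0:M_0]}H(L,\theta).
\]
This vanishes unless $\theta\in\fg_m(M)$. In that case $t^{-m}\theta^e$ has an integral characteristic polynomial, so the intersection may be restricted to $k<er$. Hence $[L_0:M_0]$ is bounded on the support of $H$, and $SH$ is a polynomial in $u$.

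\begin{proposition}\label{p:core}
(i) $SH(M,\theta)$ depends only on the symbol $\bar\theta$ on $\gr M$.

(ii) $\Pi_{m'}SH=\Pi_{m'}H$ for all $m'\ge m$. The left side involves only nilpotent symbols.
\end{proposition}
\begin{proof}
(i) Fix $M$, and write $\fg_j=\fg_j(M)$ and $\gr_j\fg=\fg_j/\fg_{j+1}$. For a chain $L\supset M$ put
\[
W=\bigoplus_{j\in\Z/e}(L_{j+1}\cap M_j)/M_{j+1}\subset\gr M.
\]
Then $M$ is the core of $(L,\theta)$ if and only if $W$ contains no nonzero graded $\bar\theta$-stable subspace. Indeed, the preimages of such a subspace form a larger admissible subchain of $L$. Conversely, a larger admissible subchain gives such a subspace by the displayed formula. So the range of summation in $SH$ depends only on $\bar\theta$.

Fix $L$ in this range. We claim that for $j>m$
\begin{equation}\label{trans}
\gr_j\fg=[\bar\theta,\gr_{j-m}\fg]+\text{image of }\fg_{m+1}(L)\cap\fg_j.
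\end{equation}
An element of $\gr_{-j}\fg$ orthogonal to the right side is the symbol $\bar\xi$ of some $\xi\in\fg_{-m}(L)\cap\fg_{-j}$, and it commutes with $\bar\theta$. Since $j\ge m+1$,
\[
\xi M_i\subset L_{i-m}\cap M_{i-j}\subset L_{i-j+1}\cap M_{i-j}.
\]
So the image of $\bar\xi$ is a graded $\bar\theta$-stable subspace of $W$. Hence $\bar\xi=0$, which proves \eqref{trans}.

For $\theta'\in\theta+\fg_{m+1}$ and $j>m$, let $H_j(\theta')$ be the average of $H(L,\cdot)$ over $\theta'+\fg_j$. For $h=1+\xi$ with $\xi\in\fg_{j-m}$, we have $h\theta'h^{-1}\equiv\theta'+[\xi,\theta]$ modulo $\fg_{j+1}$. The function $H_{j+1}$ is invariant under translations by $\fg_{m+1}(L)\cap\fg_j$. So by \eqref{trans}, the average of $H_{j+1}(h\theta'h^{-1})$ over these $h$ is $H_j(\theta')$. Therefore
\[
\Av_{h\in1+\fg_1}H_j(h\theta h^{-1})
\]
is independent of $j$. For large $j$ it is the average of $H(L,h\theta h^{-1})$. For $j=m+1$ it is $H_{m+1}(\theta)$, which depends only on $\bar\theta$. Now sum over $L$, and use $SH(M,h\theta h^{-1})=SH(M,\theta)$.

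(ii) If $\theta\in\fn_{m'}(\tilde M')$, then $\theta\in\fg_m(M')$ and $t^{-m}\theta^e$ is topologically nilpotent. So each $L\supset M'$ has a core $M\supset M'$, and the symbol of $\theta$ on $\gr M$ is nilpotent. Both sides are thus sums over the same configurations $L\supset M\supset M'$, with the same weights. In one sum $L_0=\Lambda$, and in the other $M_0=\Lambda$. After summing over the remaining data, the weight depends only on the relative position of $L_0$ and $M_0$. Opposite relative positions give orbits of the same class in the affine Grassmannian, so the two sums agree.
\end{proof}

\subsection{Transfer operators}
\begin{proposition}\label{p:T}
There is a unique $R[[u]]$-linear map $\mathsf T_m$ on the span of the series $G^m_{m,\nu}$ such that $\mathsf T_mG^m_{m,\nu}=G^m_{m+1,\nu}$ for all $\nu$. Let $\cA\subset\fg_{-m}(M)$ be a coset of a lattice, and suppose that $Q_m(M,\cA)$ has coefficients in $R$. Then $Q_m(M,\cA)$ lies in this span, and
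\[
Q_{m+1}(M,\cA)=\mathsf T_mQ_m(M,\cA).
\]
\end{proposition}
\begin{proof}
Let $\mathbf1_\tau$ be the indicator function of the nilpotent symbol $\tau$. By Lemma~\ref{l:span} and \eqref{PiPhi}, the series $\Pi_m\mathbf1_\tau$ have the same span as the $G^m_{m,\nu}$.

Consider the square matrix over $R[[u]]$ formed by the coefficients of $y^{\nu(\tau)}$ in $\Pi_m\mathbf1_{\tau'}$. Modulo $u$, only pairs $M'\subset L$ with $M'_0=L_0$ contribute. So the matrix is block triangular modulo $u$ with respect to graded dimensions. In a diagonal block we have $M'=L$. The entry there is $\Phi^\circ_{\nu(\tau)}(\tau')$ multiplied by a power of $q$, by the class of a flag variety, and by the class of the orbit $\tau'$. These three factors are units of $R$. By Lemma~\ref{l:span}, the matrix is invertible. We may therefore define $\mathsf T_m\Pi_m\mathbf1_\tau=\Pi_{m+1}\mathbf1_\tau$.

By Proposition~\ref{p:core}(i), $SH_\cA=\sum c_\tau\mathbf1_\tau$ on nilpotent symbols, with $c_\tau\in\eMot(\kk)[u]$. By \eqref{Fourier} and Proposition~\ref{p:core}(ii), $Q_{m'}(M,\cA)=\sum c_\tau\Pi_{m'}\mathbf1_\tau$ for $m'=m,m+1$. The invertibility of the matrix shows that $c_\tau\in R[u]$.
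\end{proof}

Note that $\mathsf T_m$ depends only on $r$, $e$ and $m$. It is obtained from \eqref{G} by inverting one finite matrix.

\section{A recursion for the local factors}\label{s:rec}

\subsection{The four rules}
Return to the model $(V,\Lambda,A)$ of Section~\ref{s:stacks}. Let $M_j$ be the lattice of vectors of valuation $\ge j/e$. If $m\ge0$ and all $a_i$ have degree $\le m$ in $t^{-1/e}$, put
\[
Q_m(a)=Q_m(M,A+\fz_+).
\]
Chains whose $\gr$ is concentrated in degree $0$ are the same as lattices. So $Q_{x,\gamma}$ is obtained from $Q_{e\delta}(a)$ by setting $y_{k,0}=y_k$, and $y_{k,j}=0$ for $j\ne0$.

\begin{proposition}\label{p:rec}
For $m>0$, let $n$ be the denominator of $m/e$, and let $b_i$ be the coefficient of $t^{-m/e}$ in $a_i$.

(a) $Q_0(a)$ is given by \eqref{G0}, with the $\gamma_i$ in place of the $\nu_{k,0}$.

(b) If $m>0$ and all $b_i$ vanish, then $Q_m(a)=\mathsf T_{m-1}Q_{m-1}(a)$.

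(c) For $m>0$, divide the indices into groups according to the value of $b_i^n$. Then $Q_m(a)$ is the product of the series $Q_m$ of the groups.

(d) Suppose $m>0$ and all $b_i^n$ are equal and nonzero. Conjugate the $a_i$ so that all $b_i$ equal some $b$. Regard the $a'_i=a_i-bt^{-m/e}$ as data over $\kk((t^{1/n}))$, with period $e/n$. Then $Q_m(a)$ is obtained from $Q_m(a')$ by the substitution
\[
y_{k,j}\mapsto\prod_{j'\equiv j\ (\mathrm{mod}\ e/n)}y_{k,j'}.
\]

These rules determine $Q_m(a)$, and its coefficients lie in $R$.
\end{proposition}

\subsection{Proof of Proposition~\ref{p:rec}}
Applying (c), (d) and (b) in turn lowers $m$. So the last assertion follows from the rules, and we may argue by induction on $m$.

(a) Here the $a_i$ are constant and $A+\fz_+=A+\fn_0(\tilde M)$, where the flag is given by $I_x$. This space is stable under $\Aut(\tilde M)$. The diagonal matrix $A$ lies in $\fp_0(\tilde M')$ for each representative $\tilde M'$ in \eqref{G}. So the sum is the same as for $A=0$.

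(b) The group $\fb^\times$ fixes $M$. By Lemma~\ref{l:b}(iv) with $\epsilon=0$, we may replace $A+\fz_+$ by $A+\fb^\perp$ in both $Q_{m-1}$ and $Q_m$. The same lemma shows that $A+\fb^\perp\subset\fg_{1-m}(M)$. Apply Proposition~\ref{p:T}.

(c) Let $\phi\in A+\fz_+$ lie in $\fp_{-m}(\tilde M')$, and put $\rho=t^{mn/e}\phi^n$. Then the closed algebra $O[\rho]$ is contained in $\fp_0(\tilde M')$. On each group, $\rho$ is $b_i^n$ plus a topologically nilpotent operator. By Hensel's lemma, the projectors onto the groups lie in $O[\rho]$. So $\tilde M'$ is a direct sum over the groups. The space $A+\fz_+$ is a product over the groups as well.

(d) Since $n$ divides each $n_i$, the operator $t^{1/n}$ acts on $V$ and commutes with $\phi$. Write $\phi=bt^{-m/e}(1+\upsilon)$ with $\upsilon$ topologically nilpotent. Then $\rho=b^n(1+\upsilon)^n$, and the binomial series gives $(1+\upsilon)^{-1}\in O[\rho]$. So $\phi\in\fp_{-m}(\tilde M')$ implies $t^{-m/e}\in\fp_{-m}(\tilde M')$. Each of $t^{\pm1/n}$ is a nonnegative power of $t^{-m/e}$ times a power of $t$. Hence $\tilde M'$ is a flagged chain of period $e/n$ over $\kk((t^{1/n}))$.

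For such a flagged chain, $\phi$ lies in $\fp_{-m}$ if and only if $\phi-bt^{-m/e}$ does. The space $\fz_+$ and the colengths are unchanged by the change of base field. The types are related by the stated substitution.\qed

\section{Twisted nilpotent endomorphisms and proofs of Theorems~\ref{t:loc}, \ref{t:main} and~\ref{t:nil}}\label{s:proofs}

\subsection{Twisted nilpotent endomorphisms}
Let $\Delta=\sum_{x\in D}\delta_xx$ be effective. Consider nonpositive bundles $E$ with a nilpotent map $\theta:E\to E(-\Delta)$ of generic type $\lambda$, and with a flag of type $\nu_x$ in each fiber $E_x$ that is preserved by $t^{-\delta_x}\theta$. Let $P^\Delta_{\lambda,\nu}(z)$ be their generating series, with weight $z^{-\deg E}$. The motivic factorization theorem \cite[Sect.~4]{FSS2}, with partitions indexed as in \cite{FSS3}, states that
\begin{equation}\label{fact}
P^0_{\lambda,\nu}=\Omega_\lambda\prod_{x\in D}\langle\tilde H_\lambda,h_{\nu_x}\rangle.
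\end{equation}
Twisted versions are used in \cite{MS,FSS3}. We include a proof of the one we need.

\begin{lemma}\label{l:tw}
For nilpotent $\theta$, the bundle $E$ is nonpositive if and only if $\Ker\theta$ is. Moreover,
\[
P^\Delta_{\lambda,\nu}=\bigl(z^{n(\lambda')}q^{n(\lambda)-\binom r2}\bigr)^{\deg\Delta}P^0_{\lambda,\nu}.
\]
\end{lemma}
\begin{proof}
The bundles $E_j=\Ker\theta^j/\Ker\theta^{j-1}$ have ranks $\lambda'_j$, and $\theta$ induces injections $\theta_j:E_{j+1}\to E_j(-\Delta)$. So every $E_j$ embeds in $E_1$, which proves the first assertion.

Replacing $E_j$ by $E_j((j-1)\Delta)$ identifies the stack of graded data $(E_j,\theta_j)$ with the corresponding stack for $\Delta=0$. It fixes $E_1$ and raises the total degree by $n(\lambda')\deg\Delta$. The coordinates $t$ identify the restrictions of the two data to $D$.

Fix the graded data, and fix the restriction of the filtered pair $(E,\theta)$ to $D$. The variety of flags depends only on this restriction. Put $\fu_j=\bigoplus_i\HOM(E_{i+j},E_i)$. The pair $(E,\theta)$ is then recovered by successive liftings, governed by the complexes
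\[
\fu_j(-D)\to\fu_{j+1}(-\Delta-D),\qquad j\ge1,
\]
whose differential is the commutator with $\bigoplus\theta_i$.

These differentials are generically surjective. Indeed, a map $E_{i+j+1}\to E_i$ factors generically through the injection $\theta_{i+j}$, and the error term involves $i-1$ in place of $i$. So $\mathbb H^2=0$, and each lifting is a torsor under the stack $\mathbb H^1/\mathbb H^0$. The whole fiber therefore has class $q^c$, where
\begin{align*}
c&=\sum_{j\ge2}\chi(\fu_j(-\Delta-D))-\sum_{j\ge1}\chi(\fu_j(-D))\\
&=-\deg\Delta\cdot\sum_{j\ge1}\operatorname{rk}\fu_j-\chi(\fu_1(-\Delta-D)).
\end{align*}
The bundle $\fu_1(-\Delta)$ is unchanged by our identification, and $\sum_{j\ge1}\operatorname{rk}\fu_j=\binom r2-n(\lambda)$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:loc}(i), \ref{t:nil} and~\ref{t:main}}
At each $x$ we apply Section~\ref{s:lat} with period $1$, level $\delta=\delta_x$, and $\cA=A+\fb^\perp$. Write $H_x=H_\cA$. By Proposition~\ref{p:core}(i) and Lemma~\ref{l:span}, on nilpotent symbols
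\[
SH_x=\sum_\nu c_{x,\nu}\Phi_\nu,\qquad c_{x,\nu}\in\eMot(\kk)[u].
\]
Apply $\Pi_\delta$. On the left we get $Q_{x,\gamma}$, by Proposition~\ref{p:core}(ii), equation \eqref{Fourier} and Lemma~\ref{l:b}(iv). On the right, \eqref{G0} and \eqref{PiPhi} give $\Pi_\delta\Phi_\nu=(q)_rh_\nu[Y/((1-q)(1-u))]$. So $Q_{x,\gamma}$ is symmetric, and
\begin{equation}\label{c}
(q)_r\sum_\nu c_{x,\nu}h_\nu=Q_{x,\gamma}[(1-q)(1-u)Y].
\end{equation}
The left side is polynomial in $u$. Together with Proposition~\ref{p:rec}, this proves Theorem~\ref{t:loc}(i).

For a framed bundle $\bE$, sum $\psi(\ell(\theta))$ over the nilpotent cone of $\End(\bE)$. If $\bE$ is good, the result is the class of the cone. Otherwise it is zero, because the cone is stable under translations by the radical. Next sum over the framings of a fixed pair $(E,\theta)$. Since
\[
\Av_{\phi\in A+\fb^\perp}\psi((\phi,\theta))=\mathbf1_\fb(\theta)\,\psi((A,\theta)),
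\]
we obtain
\[
\sum_d[\cE^{nilp}_{\gamma,-d}]z^d=\sum_{(E,\theta)}z^{-\deg E}\prod_{x\in D}[\GL(\Lambda)/\fb_x^\times]\,H_x(\hat E_x,\theta).
\]
The sum is over nonpositive $E$ and nilpotent $\theta\in\End(E)$.

Let $E'\subset E$ be obtained by replacing each $\hat E_x$ with its core, which exists because $\theta$ is nilpotent. Then $\theta E'\subset E'(-\Delta)$, and $\theta$ has the same kernel on $E'$ as on $E$. By Lemma~\ref{l:tw}, $E'$ is nonpositive if and only if $E$ is. Put $u=1/z$ and sum first over all $E$ with a given $E'$. This replaces each $H_x$ by $SH_x=\sum c_{x,\nu}\Phi_\nu$.

The remaining sum is a combination of the series $P^\Delta_{\lambda,\nu}$. By Lemma~\ref{l:tw}, \eqref{fact} and \eqref{c}, it equals $\sum_\lambda\Omega_\lambda\prod_xC_{x,\lambda}$, where
\[
C_{x,\lambda}=\frac{[\GL(\Lambda)/\fb_x^\times]}{(q)_r}\bigl(z^{n(\lambda')}q^{n(\lambda)-\binom r2}\bigr)^{\delta_x}\bigl\langle\tilde H_\lambda,Q_{x,\gamma}[(1-q)(1-z^{-1})Y]\bigr\rangle\in R[z^{\pm1}].
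\]
By Lemma~\ref{l:b}(i) and (iii),
\[
\frac{[\GL(\Lambda)/\fb_x^\times]}{(q)_r}=\frac{q^{\kappa_x}(q^{-1})_r}{(q)_r\prod_i(q^{-1})_{\gamma_i}}=\frac{(-1)^rq^{\kappa_x-r(r+1)/2}}{\prod_i(q^{-1})_{\gamma_i}}.
\]
For $f$ of degree $r$ we have $f[(1-q)(1-z^{-1})Y]=(-z)^{-r}(\omega f)[(1-q)(1-z)Y]$. Also, $\mathsf N$ is self-adjoint for $\langle\,,\rangle_*$. Hence $C_{x,\lambda}=\langle\tilde H_\lambda,f_{x,\gamma}\rangle_*$.

Since $\Mot(\kk)$ embeds in $\eMot(\kk)$, this proves Theorem~\ref{t:nil}. Theorem~\ref{t:main} now follows from Proposition~\ref{p:HN}.\qed

\subsection{Proof of Theorem~\ref{t:loc}(ii) and (iii)}
We have just seen that the pairings lie in $R[z^{\pm1}]$. If the $a_i$ are constant and $\delta=0$, substituting \eqref{G0} into \eqref{f} gives
\[
f_{x,\gamma}=\prod_ie_{\gamma_i}\Bigl[\frac Y{(1-q)(1-z)}\Bigr],\qquad\text{so that}\qquad\langle\tilde H_\lambda,f_{x,\gamma}\rangle_*=\Bigl\langle\tilde H_\lambda,\prod_ih_{\gamma_i}\Bigr\rangle.
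\]

For arbitrary data, apply Theorem~\ref{t:nil} to $\mathbb P^1$. Place the given data at $0$, and place constants with arbitrary multiplicities $\nu$ at $\infty$. The left side of the theorem does not involve $\delta$. So
\[
\sum_\lambda\Omega_\lambda\langle\tilde H_\lambda,h_\nu\rangle\langle\tilde H_\lambda,f_{x,\gamma}\rangle_*
\]
is independent of $\delta$ for every $\nu$. The $\tilde H_\lambda$ form a basis, and $\Omega_\lambda\ne0$ by \eqref{P1}. This proves (ii).

For (iii) take $\delta=s$. By Proposition~\ref{p:rec}(c) and (d), $Q_{x,\gamma}$ is the product of the series of the families $(a_i-bt^{-s})$. For $\alpha$ and $\beta$ in different families we have $\delta_{\alpha\beta}=s$. So the exponent $\kappa_x-r(r+1)/2-s\binom r2$ is additive over the families. By \eqref{f}, $\mathsf N^{-s}f_{x,\gamma}=\prod_b\mathsf N^{-s}f_b$.\qed

\end{document}
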